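\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\triangle}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Brjuno function in noncommutative geometry]{The Brjuno function in noncommutative geometry: Green energy, eigenvalue bounds and Ray--Singer determinant}
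\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58B34, 46L87; Secondary 58J50, 11J70}
\keywords{Noncommutative torus, conformal metric, Brjuno function, Sobolev inequality, Ray--Singer determinant, divided difference}

\begin{abstract}
We show that the global spectral geometry of conformal metrics on the noncommutative two-torus $A_\theta$ is governed by the Brjuno function $\Phi(\theta)$ of small divisor theory. The largest Green energy of a state of $A_\theta$ equals $\Phi(\theta)$ plus a remainder which extends to a H\"older function on $\R$, of exponent $1/2$ and no better. This is the analogue for noncommutative tori of the Marmi--Moussa--Yoccoz conjecture on Siegel disks.

Next, for every irrational $\theta$ and every $j$ we determine, up to constants independent of both, the infimum of the $j$-th Laplace eigenvalue over all Connes--Moscovici metrics of unit volume in a conformal class. It is positive exactly when $\theta$ is a Brjuno number. The same condition is necessary and sufficient for the Ray--Singer determinant to bound the dilaton in operator norm.
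\end{abstract}

\maketitle

\section{Introduction}

The conformal geometry of the noncommutative two-torus $A_\theta$ was developed in \cite{CoTr11,FaKh12,CoMo14}. A metric in a given conformal class is described by a dilaton $h=h^*\in A_\theta^\infty$. Its volume form is the weight $\varphi(a)=\varphi_0(ae^{-h})$, and its Laplacian is $\lap_\varphi=k\lap k$ with $k=e^{h/2}$. Here $\varphi_0$ is the trace and $\lap=\partial_1^2+\partial_2^2$ is the flat Laplacian. The local invariants are given by universal functions of the modular derivation $\nabla=[\,\cdot\,,h]$. The simplest instance is the Polyakov formula of Connes and Moscovici \cite{CoMo14}, which in the normalization of Sec.~\ref{ssNot} reads
\begin{equation}\label{Polyakov}
\begin{split}
F(h)&:=\log\frac{\varphi(1)\Det'\lap}{\Det'\lap_\varphi}
=\frac1{4\pi}\sum_{i=1}^2\inn{\kappa(\nabla)\partial_ih,\partial_ih},\\
\kappa(v)&:=\frac{\frac v2\coth\frac v2-1}{v^2}.
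\end{split}
\end{equation}
Lesch \cite{Les17} traced these functions and their identities back to the calculus of divided differences.

The parameter $\theta$ occurs in none of these formulas. One would like to know whether the curved tori are just as insensitive to $\theta$ in the large. On the ordinary torus the volume gives no lower bound for any eigenvalue, as chains of dumbbells show, and the determinant gives no bound for $\sup|h|$. Both facts reflect that points have zero capacity. We show that on $A_\theta$ each of these three statements depends on the arithmetic of $\theta$, and we determine how.

Let $p_n/q_n$ be the convergents of the irrational number $\theta$. Put $\alpha_0=\{\theta\}$, $\alpha_{n+1}=\{1/\alpha_n\}$, $\beta_n=\alpha_0\cdots\alpha_n$ and $\beta_{-1}=1$. The \emph{Brjuno function} is
\begin{equation}\label{Brjuno}
\Phi(\theta)=\sum_{n\ge0}\beta_{n-1}\log\frac1{\alpha_n},
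\end{equation}
and $\theta$ is a \emph{Brjuno number} if $\Phi(\theta)<\infty$, equivalently if $\sum q_n^{-1}\log q_{n+1}<\infty$. The Brjuno numbers form a meagre set of full measure. Our results are as follows.

\subsection{Green energy and the Brjuno function}
For a state $\omega$ of $A_\theta$ let $E_\omega=4\pi\inn{\lap^{-1}\omega,\omega}$ be its Green energy, and put $E(\theta)=\sup_\omega E_\omega$. Then $E(\theta)$ is the best constant in the critical Sobolev inequality
\begin{equation}\label{Sobolev}
\|x-\varphi_0(x)\|^2\le\frac{E(\theta)}{4\pi}\inn{\lap x,x},\qquad x=x^*\in A_\theta^\infty,
\end{equation}
with the $C^*$--norm on the left. For rational $\theta$ it is infinite. Our main result, Theorem~\ref{TMain}, states that $E(\theta)$ is finite exactly for Brjuno numbers, and that
\begin{equation}\label{IntroMain}
E(\theta)=\Phi(\theta)+\Upsilon(\theta),\qquad
|\Upsilon(\theta)-\Upsilon(\theta')|\le C|\theta-\theta'|^{1/2}.
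\end{equation}
The exponent cannot be improved on any interval.

This should be compared with the conformal radius $r(\theta)$ of the Siegel disk of $z\mapsto e^{2\pi i\theta}z+z^2$. By the theorems of Brjuno and Yoccoz \cite{Yoc95} it is positive exactly for Brjuno numbers. Buff and Ch\'eritat \cite{BuCh06} proved that $\Phi+\log r$ extends continuously to $\R$. Marmi, Moussa and Yoccoz \cite{MMY97} conjectured that the extension is $\frac12$--H\"older; see \cite{ChCh15} for rotation numbers of high type. Formula \eqref{IntroMain} is this statement with $E$ in place of $-\log r$. Its proof uses no dynamics.

\subsection{Eigenvalues of conformal metrics}
Let $0=\lambda_0(h)<\lambda_1(h)\le\dots$ be the eigenvalues of $\lap_\varphi$, and put
\begin{equation}\label{DefB}
\Lambda_j(\theta)=\inf_h\varphi(1)\lambda_j(h),\qquad
B_j(\theta)=\sum_{n\ge0}\frac{\log(q_{n+1}/q_n)}{\max(j,q_n)}.
\end{equation}
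Theorem~\ref{TEigen} states that
\[
\frac c{B_j(\theta)}\le\Lambda_j(\theta)\le\frac C{B_j(\theta)}
\]
for all irrational $\theta$ and all $j\ge1$, with $c,C>0$ depending only on the conformal class. For $j=1$ it also gives the exact leading term:
\[
\frac1{4\pi\Lambda_1(\theta)}=\Phi(\theta)+O\bigl(\dist(\theta,\Z)^{-2}\bigr).
\]
Thus $A_\theta$ carries dumbbells if and only if $\theta$ is not a Brjuno number.

\subsection{The Ray--Singer determinant}
Connes and Moscovici proved that $F(h)\ge0$, with equality only for scalar $h$. Let $\osc h=\max\spec h-\min\spec h$. Combining \eqref{Sobolev} with the divided difference calculus of \cite{Les17}, we obtain in Theorem~\ref{TDet} that
\[
\min\bigl(\osc h,(\osc h)^2\bigr)\le C\,\Phi(\theta)\,F(h).
\]
The factor $\Phi(\theta)$ is optimal. For a non-Brjuno number, $\osc h$ is unbounded on $\{F\le\delta\}$ for every $\delta>0$.

\subsection{Earlier work and method}
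Sobolev embeddings on noncommutative tori were established in \cite{XXY18} and, at further endpoints, in \cite{STTZ26}. They have the classical exponents and hold for all $\theta$. Lower bounds for $\lambda_j(h)$ follow from the Cwikel estimates of \cite{McPo21} and \cite{LiZh26}. These involve an $L^p$ norm with $p>1$, respectively the $L\log L$ norm, of $e^{-h}$. The volume is the $L^1$ norm, and no estimate valid for all $\theta$ can reach it.

We compare $A_\theta$ with a rational torus by tensoring with a harmonic oscillator. Tensor products which add deformation parameters are used in \cite{Ric16,STTZ26}, and comparisons of nearby parameters through Gaussians go back at least to \cite{Bel94}. Proposition~\ref{PUnc} uses the two-copy device known from the theory of bosonic channels \cite{GLMSY04}. Each passage between two parameters smears a state slightly. To reach the exponent $\frac12$, the resulting first order loss has to be recovered exactly, and this is done in Lemma~\ref{LVar}. The facts we need about continued fractions and Weyl operators are collected in two appendices.

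\section{Comparison with rational tori}

\subsection{Notation}\label{ssNot}
Fix a modulus $\tau=\tau_1+i\tau_2$ with $\tau_2>0$. For $m,n\in\R^2$ put
\[
Q(m)=\frac{|m_1+\tau m_2|^2}{\tau_2},\qquad m\wedge n=m_1n_2-m_2n_1,\qquad g_t(m)=e^{-\pi tQ(m)}.
\]
Unless stated otherwise, the constants $c,C$ and those implicit in $O$, $\lesssim$, $\asymp$ depend only on $\tau$. Fractions $p/q$ are reduced, with $q\ge1$.

Since $\det Q=1$, we have $\int g_t(y)e^{2\pi iy\wedge\zeta}dy=t^{-1}g_{1/t}(\zeta)$. Hence the theta function $\vartheta(t)=\sum_{m\in\Z^2}g_t(m)$ satisfies
\begin{equation}\label{Theta}
t\,\vartheta(t)=\vartheta(1/t)=1+O(t^2),\qquad 0<t\le8.
\end{equation}

For $\theta\in\R$, $A_\theta$ is the universal $C^*$--algebra generated by unitaries $W_m$, $m\in\Z^2$, with $W_mW_n=e^{i\pi\theta m\wedge n}W_{m+n}$. Its faithful trace is $\varphi_0(W_m)=\delta_{m,0}$, and $\mathcal H_0$ is the GNS space of $\varphi_0$. The derivations $\partial_1,\partial_2$ multiply $W_m$ by $2\pi\tau_2^{-1/2}(m_1+\tau_1m_2)$ and $2\pi\tau_2^{1/2}m_2$, respectively. Thus $\lap W_m=4\pi^2Q(m)W_m$, and we write $\cD(x)=\inn{\lap x,x}$.\footnote{Our $\lap$ is $4\pi^2/\tau_2$ times the Laplacian of \cite{CoMo14}, so that the flat torus has unit area. This does not affect $F$, because $\zeta_{\lap_\varphi}(0)$ is independent of $h$ \cite{CoTr11,FaKh12}.}

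For a state $\omega$ of $A_\theta$, $t>0$ and $s\ge0$ put
\begin{align*}
b_\omega(t)&=\sum_{m\in\Z^2}g_t(m)|\omega(W_m)|^2,\\
E_\omega(s)&=\int_s^\infty(b_\omega(t)-1)\,dt=\sum_{m\ne0}\frac{g_s(m)}{\pi Q(m)}|\omega(W_m)|^2,
\end{align*}
and let $E(\theta,s)=\sup_\omega E_\omega(s)$. For $s>0$ the function $\omega\mapsto E_\omega(s)$ is convex and weak-$*$ continuous, so the supremum is attained at a pure state. Moreover $E(\theta):=E(\theta,0)=\lim_{s\to0}E(\theta,s)$.

For selfadjoint $x$ we have $\|x\|=\sup_\omega|\omega(x)|$. The Cauchy--Schwarz inequality and its case of equality therefore show that $E(\theta)$ is the best constant in \eqref{Sobolev}.

\subsection{Change of the parameter}
For $\sigma\ne0$ let $m\mapsto D_\sigma(m)$ be the representation of $A_\sigma$ on the Fock space $\cF$ described in Appendix~\ref{AppWeyl}, and let $\Omega$ be the vacuum.

\begin{lemma}\label{LTransfer}
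Let $\eps=|\theta-\theta'|>0$. For each state $\omega$ of $A_\theta$ there is a state $\psi$ of $A_{\theta'}$ with $|\psi(W_m)|^2=g_\eps(m)|\omega(W_m)|^2$. In particular $E_\psi(s)=E_\omega(s+\eps)$ and $E(\theta',s)\ge E(\theta,s+\eps)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the GNS vector of $\omega$. The operators $W_m\otimes D_{\theta'-\theta}(m)$ represent $A_{\theta'}$. By \eqref{Vac}, the state given by $\xi\otimes\Omega$ has the required property.
\end{proof}

\subsection{Rational tori}\label{ssRat}
Let $r=p/q$. The algebra $A_r$ has an irreducible representation $W_m\mapsto w_m$ on $\C^q$. For $m\in q\Z^2$ the matrix $w_m$ is a scalar, and the matrices $q^{-1/2}w_m$, $m\bmod q$, form an orthonormal basis of $M_q(\C)$. The pure states of $A_r$ are
\[
\psi_{x,v}(W_m)=e^{2\pi im\wedge x}\inn{w_mv,v},\qquad x\in\R^2/\Z^2,\quad v\in\C^q,\quad \|v\|=1.
\]
The function $|\psi_{x,v}(W_m)|$ is $q\Z^2$--periodic, and Parseval's identity gives
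\begin{equation}\label{Parseval}
\sum_{m\bmod q}|\inn{w_mv,v}|^2=q.
\end{equation}

\begin{lemma}\label{LRat}
There is a number $R(r)$ such that
\[
E(r,t)=R(r)+\frac1q\log\frac1{q^2t}+t+O(q^3t^2),\qquad 0<t\le2/q^2.
\]
\end{lemma}

\begin{proof}
By Poisson summation and \eqref{Theta}, the sum of $g_t$ over a coset of $q\Z^2$ is $(q^2t)^{-1}(1+O(q^4t^2))$. By \eqref{Parseval}, every pure state $\psi$ therefore has $b_\psi(t)=(qt)^{-1}+O(q^3t)$. Integration gives the asserted formula for $E_\psi(t)$, with a constant $R_\psi$ and a uniform error. Put $R(r)=\sup_\psi R_\psi$.
\end{proof}

\subsection{An uncertainty principle}

\begin{prop}\label{PUnc}
Let $r=p/q$, $\eps=|\theta-r|>0$ and $(q\eps)^2\le t\le2/q^2$. Then every state $\omega$ of $A_\theta$ satisfies
\[
b_\omega(t)\le\frac{1+C(q^2t)^2+C(q^2\eps^2/t)^2}{q(t+\eps)}.
\]
\end{prop}

\begin{proof}
We have $|\omega(W_m)|^2=(\omega\otimes\omega)(W_m\otimes W_m^*)$, and the elements $W_m\otimes W_m^*$ satisfy the relations of $A_{2\theta}$. Hence $b_\omega(t)$ is at most the norm of $\Theta=\sum g_t(m)W_m$ in $A_{2\theta}$.

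Put $\sigma=2(\theta-r)$ and represent $A_{2\theta}$ by $W_m\mapsto w_m\otimes w_m^*\otimes D_\sigma(m)$. This representation is faithful. Indeed, by \eqref{Cov} its kernel is invariant under the dual torus action, so with $a$ it contains the average $\varphi_0(a^*a)1$.

The function $w_m\otimes w_m^*$ is $q\Z^2$--periodic. Write it as
\[
w_m\otimes w_m^*=\frac1q\sum_{l\bmod q}e^{2\pi il\wedge m/q}u_l,\qquad
u_l=\frac1q\sum_{m\bmod q}e^{-2\pi il\wedge m/q}w_m\otimes w_m^*.
\]
By orthonormality, $u_0$ is the flip of $\C^q\otimes\C^q$. If $pj\equiv-l\bmod q$, then $u_l=(w_j\otimes1)u_0(w_j\otimes1)^*$. So each $u_l$ is a selfadjoint unitary.

Put $\rho=(t-\eps)/(t+\eps)$ and $V_l=D_\sigma(l/(q\sigma))$. Apply Poisson summation to matrix elements between finite combinations of eigenvectors of the number operator $N$. With \eqref{Cov} and \eqref{Mehler} this gives
\[
\Theta=\frac1{q(t+\eps)}\sum_{l\in\Z^2}u_l\otimes V_l\rho^NV_l^*.
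\]
Since $\pm u_l\otimes V_l\rho^NV_l^*\le1\otimes X_lX_l^*$ with $X_l=V_l|\rho|^{N/2}$, we obtain $q(t+\eps)\|\Theta\|\le\|\sum X_lX_l^*\|$. The right hand side is the norm of the operator matrix $(X_l^*X_{l'})$. By Schur's test and \eqref{GaussNorm} it is at most
\[
\sum_{l\in\Z^2}\exp\Bigl(-\frac{1-|\rho|}{1+|\rho|}\cdot\frac{\pi Q(l)}{4\eps q^2}\Bigr)
=\vartheta\Bigl(\frac1{4q^2\max(t,\eps^2/t)}\Bigr).
\]
Now use \eqref{Theta}.
\end{proof}

For irrational $\theta$ and $r=p_n/q_n$ we have $q_n\eps=\beta_n$. Hence
\begin{equation}\label{Crude}
b_\omega(t)\lesssim\frac1{q_nt+\beta_n},\qquad \beta_n^2\le t\le q_n^{-2}.
\end{equation}

\section{Green energy and the Brjuno function}

\subsection{The variance of a transferred state}
Using Lemma~\ref{LTransfer} in both directions shifts the cutoff $s$ by $2\eps$. We will recover this loss from the fact that a transferred state is never pure. We first need an estimate for Gaussians on a shifted lattice. Put $d(\zeta)^2=\min_{l\in\Z^2}Q(\zeta-l)$.

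\begin{lemma}\label{LCoset}
For $y_0\in\R^2$ and $0<T\le1$ let $G(\zeta)=\sum_{y\in y_0+\Z^2}g_T(y)e^{2\pi iy\wedge\zeta}$. Then
\[
T\bigl(G(0)-|G(\zeta)|\bigr)\ge(1-CT^2)\bigl(1-e^{-\pi d(\zeta)^2/T}\bigr).
\]
\end{lemma}

\begin{proof}
The left hand side is nonnegative and $\Z^2$--periodic. So we may assume that $T$ is small and that $Q(\zeta)=d^2$, where $d=d(\zeta)$. Poisson summation gives $TG(\zeta)=\sum_l\chi(l)g_{1/T}(\zeta-l)$ with a unitary character $\chi$ of $\Z^2$. In particular $TG(0)=1+O(T^2)$.

Let $d_0=\frac14\min_{l\ne0}Q(l)^{1/2}$. If $d\ge d_0$, then $TG(\zeta)=O(T^2)$ and we are done. For $d\le d_0$ write
\[
TG(\zeta)=e^{-\pi d^2/T}f(\zeta),\qquad f(\zeta)=\sum_l\chi(l)e^{-\pi(Q(l)-2Q(l,\zeta))/T},
\]
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. In this range $Q(l)-2Q(l,\zeta)\ge Q(l)/2$, so $f-1$ and its first two derivatives are $O(T^2)$. Since $f(-\zeta)=\overline{f(\zeta)}$, the function $|f|^2$ is even. Thus $|f(\zeta)|\le f(0)+CT^2d^2$. With $v=\pi d^2/T$ we get
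\[
T\bigl(G(0)-|G(\zeta)|\bigr)\ge f(0)(1-e^{-v})-CT^2ve^{-v},
\]
and $ve^{-v}\le1-e^{-v}$.
\end{proof}

\begin{lemma}\label{LVar}
Let $r=p/q$, $\eps=|\theta-r|$, $u=q^2\eps\in(0,1]$ and $t_0=\sqrt u/q^2$. Every state $\omega$ of $A_\theta$ satisfies
\[
E_\omega(t_0+\eps)\le E(r,t_0)-\frac{2\sqrt u-Cu}q.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the state of $A_r$ obtained from $\omega$ by Lemma~\ref{LTransfer}. The parameters $(x,v)$ of Sec.~\ref{ssRat} range over a compact set, so $\psi=\EE\,\psi_{x,v}$ for a suitable random pair $(x,v)$. Let $(x',v')$ be an independent copy and put $\zeta=q(x'-x)$. Then $b_\psi(t)=\EE\,b_{\psi_{x,v}}(t)-V(t)$, where
\[
V(t)=\frac12\,\EE\sum_mg_t(m)\,|\psi_{x,v}(W_m)-\psi_{x',v'}(W_m)|^2\ge0.
\]
Consequently $E_\omega(t_0+\eps)=E_\psi(t_0)\le E(r,t_0)-\int_{t_0}^{1/q^2}V(t)\,dt$. It remains to show that the integral is at least $(2\sqrt u-Cu)/q$. For this we may assume that $u$ is small.

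Put $T=q^2t$. For $m$ in the coset $m_0+q\Z^2$ the modulus in $V(t)$ equals $|a-a'e^{2\pi i(m/q)\wedge\zeta}|$, with $a=\inn{w_{m_0}v,v}$ and $a'=\inn{w_{m_0}v',v'}$. The sum over this coset is therefore at least $(|a|^2+|a'|^2)(G(0)-|G(\zeta)|)$, where $G$ is formed with $y_0=m_0/q$. Lemma~\ref{LCoset} and \eqref{Parseval} yield
\begin{equation}\label{V1}
V(t)\ge\frac{1-CT^2}{qt}\,\EE\bigl(1-e^{-\pi d(\zeta)^2/T}\bigr).
\end{equation}

We first estimate the expectation at $T_0=\sqrt u$. By Poisson summation,
\begin{align*}
\EE\,e^{-\pi d(\zeta)^2/T_0}\le\EE\sum_lg_{1/T_0}(\zeta-l)
&=T_0\sum_jg_{T_0}(j)|\psi(W_{qj})|^2\\
&=T_0\sum_jg_{T_0+u}(j)|\omega(W_{qj})|^2.
\end{align*}
The $W_{qj}\in A_\theta$ satisfy the relations of $A_{q^2\theta}$, and $q^2\theta$ is at distance $u$ from the integer $pq$. Proposition~\ref{PUnc}, with denominator $1$, bounds the last expression by
\[
\frac{T_0(1+Cu)}{T_0+2u}\le1-2\sqrt u+Cu.
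\]
For $T\ge T_0$ and $y\ge0$, concavity gives $1-e^{-y/T}\ge(T_0/T)(1-e^{-y/T_0})$. Inserting this into \eqref{V1}, we find
\[
\int_{t_0}^{1/q^2}V(t)\,dt\ge\frac{2\sqrt u-Cu}q\int_{\sqrt u}^1(1-CT^2)\frac{\sqrt u}{T^2}\,dT\ge\frac{2\sqrt u-C'u}q.\qedhere
\]
\end{proof}

\subsection{The recursion along the continued fraction}

\begin{prop}\label{PKey}
Let $r=p/q$, let $\theta$ be real, and suppose that $0<\eps=|\theta-r|\le q^{-2}$. Then
\[
E\bigl(\theta,(q\eps)^2\bigr)=R(r)+\frac1q\log\frac1{q^2\eps}+O(q\eps).
\]
\end{prop}

\begin{proof}
Let $u$ and $t_0$ be as in Lemma~\ref{LVar}, and put $s=(q\eps)^2=u\eps$. Note that $q\eps=u/q$ and $s\le\eps\le t_0=\eps/\sqrt u$. The lower bound follows from $E(\theta,s)\ge E(r,\eps(1+u))$ and Lemma~\ref{LRat}.

For the upper bound let $\omega$ be any state. Lemmas~\ref{LVar} and~\ref{LRat} give
\[
E_\omega(t_0+\eps)\le R(r)+\frac1q\Bigl(\log\frac1{\sqrt u}-2\sqrt u\Bigr)+t_0+O(q\eps).
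\]
On $[s,t_0+\eps]$ we use Proposition~\ref{PUnc}. Its two error terms contribute at most a constant times
\[
\int_0^{2t_0}q^3t\,dt+\frac1{q\eps}\int_s^\infty\frac{s^2}{t^2}\,dt=3q\eps.
\]
Therefore
\begin{align*}
\int_s^{t_0+\eps}(b_\omega(t)-1)\,dt&\le\frac1q\log\frac{t_0+2\eps}\eps-t_0+O(q\eps)\\
&\le\frac1q\Bigl(\log\frac1{\sqrt u}+2\sqrt u\Bigr)-t_0+O(q\eps).
\end{align*}
When the two estimates are added, the terms $2\sqrt u/q$ and $t_0$ cancel.
\end{proof}

For irrational $\theta$ we write $r_n=p_n/q_n$ and $\ell_n=q_n^{-1}\log(q_{n+1}/q_n)$.

\begin{cor}\label{CRec}
For irrational $\theta$ and $0\le n\le L$,
\[
E(\theta,\beta_L^2)=R(r_n)+\sum_{i=n}^L\ell_i+O(1/q_{n+1}).
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{PKey} to $r_i$, with $r_{i+1}$ in place of $\theta$. Then $q_i\eps=1/q_{i+1}$, and by Lemma~\ref{LRat} the left hand side is $R(r_{i+1})+O(1/q_{i+1})$. Thus
\[
R(r_{i+1})=R(r_i)+\ell_i+O(1/q_{i+1}).
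\]
Applying the Proposition to $r_L$ and $\theta$, and using \eqref{CF2}, we get $E(\theta,\beta_L^2)=R(r_L)+\ell_L+O(1/q_{L+1})$. By \eqref{CF1} the errors add up to $O(1/q_{n+1})$.
\end{proof}

\subsection{The H\"older remainder}

\begin{theorem}\label{TMain}
The energy $E(\theta)$ is finite if and only if $\theta$ is a Brjuno number. The function $\Upsilon=E-\Phi$ extends from the Brjuno numbers to a $1$--periodic function on $\R$ with
\[
|\Upsilon(\theta)-\Upsilon(\theta')|\le C|\theta-\theta'|^{1/2}.
\]
On no interval is $\Upsilon$ H\"older continuous of an exponent greater than $\frac12$.
\end{theorem}

\begin{proof}
The map $W_m\mapsto(-1)^{m_1m_2}W_m$ identifies $A_{\theta+1}$ with $A_\theta$, so $E$ and $R$ are $1$--periodic. By Lemma~\ref{LRat}, $E$ is infinite at the rationals.

Let $\theta$ be irrational. Let $L\to\infty$ in Corollary~\ref{CRec} and compare with Lemma~\ref{LPhi}. This shows that $E(\theta)$ and $\Phi(\theta)$ are both finite exactly when $\sum\ell_i<\infty$. For rational $r$ define $\Upsilon(r)=R(r)-\Phi_{\rm tr}(r)$, with $\Phi_{\rm tr}$ as in Appendix~\ref{AppCF}. The same comparison shows the following. If $r=p/q$ is the $n$-th convergent of a Brjuno number $\theta$ and $\eps=|\theta-r|$, then
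\begin{equation}\label{Cusp}
\Upsilon(\theta)=\Upsilon(r)+q_{n-1}\,\eps\log\frac1{q^2\eps}+O(q\eps).
\end{equation}
Taking $n=0$, we see that $\Upsilon$ is bounded on the Brjuno numbers. We also see that $\Upsilon(\theta)\to\Upsilon(r)$ as $\theta$ tends to a rational number $r$ through Brjuno numbers.

Let $I$ be the closed interval between Farey neighbours $r=p/q$ and $p'/q'$, where $q<q'$. By Sec.~\ref{ssSides}, formula \eqref{Cusp} holds for all Brjuno numbers in $I$, with one and the same $q_{n-1}\le q$. On $I$ we have $q\eps\le1/q'$. The middle term of \eqref{Cusp} equals $q_{n-1}q^{-2}u\log(1/u)$ with $u=q^2\eps\le1$. Since $u\log(1/u)$ is $\frac12$--H\"older on $[0,1]$, this term is $\frac12$--H\"older in $\eps$ with an absolute constant. Hence
\begin{equation}\label{FareyEst}
|\Upsilon(\theta)-\Upsilon(\theta')|\lesssim|\theta-\theta'|^{1/2}+1/q'
\end{equation}
for Brjuno numbers $\theta,\theta'\in I$. By passing to the limit, we may also allow the endpoints of $I$.

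Now let $\theta,\theta'$ be Brjuno numbers with $0<\delta=|\theta-\theta'|\le\frac14$. Cut $\R$ at the fractions with denominator at most $M=\lfloor\delta^{-1/2}\rfloor$. Consecutive fractions are Farey neighbours with distinct denominators $q<q'$, and $q+q'>M$. So each interval has length $1/(qq')>\delta$, and $1/q'\lesssim\sqrt\delta$. Thus $\theta$ and $\theta'$ lie in the same interval or in adjacent ones. At most two applications of \eqref{FareyEst} give the H\"older estimate. The Brjuno numbers are dense, so $\Upsilon$ extends to $\R$, and the extension agrees with our definition at the rationals.

Finally, let $r=p/q$ be any rational number. On one side of $r$ we have $q_{n-1}\ge q/2$. Fix a small $u_0>0$, and take a Brjuno number $\theta$ on that side with $u_0\le q^2\eps\le2u_0$. If $u_0$ is small enough, \eqref{Cusp} gives $\Upsilon(\theta)-\Upsilon(r)\ge q\eps\ge\sqrt{u_0\eps}$. Every interval contains such pairs with arbitrarily large $q$, so the exponent is optimal.
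\end{proof}

\section{Eigenvalues of conformal metrics}

From now on $\theta$ is irrational. We use the convention $1/\infty=0$.

\subsection{Reduction to vector states}
Let $\xi$ be a unit vector in a representation of $A_\theta$, and let $\omega$ be its state. Put
\begin{align*}
K_t&=\sum_mg_t(m)\pr{W_m\xi},\\
K(s)&=\int_s^\infty(K_t-\pr\xi)\,dt=\sum_{m\ne0}\frac{g_s(m)}{\pi Q(m)}\pr{W_m\xi}.
\end{align*}
Let $\mu_j$ be the supremum of the $j$-th largest eigenvalue of $K(s)$ over all representations, all unit vectors $\xi$ and all $s>0$.

\begin{lemma}\label{LMinmax}
For $j\ge1$ we have $\mu_{j+1}\le(4\pi\Lambda_j(\theta))^{-1}\le\mu_j$.
\end{lemma}

\begin{proof}
We have $K(s)=XX^*$, where $X$ maps $(c_m)\in\ell^2(\Z^2\setminus0)$ to $y\xi$, with $y=\sum c_m(g_s(m)/\pi Q(m))^{1/2}W_m$. Apply the min--max principle to $X^*X$ and let $s\to0$. This gives
\[
\mu_j=4\pi\sup_\omega\,\sup_Y\,\min_{0\ne y\in Y}\frac{\omega(y^*y)}{\cD(y)},
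\]
where $Y$ runs over the $j$--dimensional spaces of trigonometric polynomials in $\ker\varphi_0$.

Adding a constant to $h$, we may assume that $\varphi(1)=1$. The substitution $y=(kf)^*$ turns $\inn{k\lap kf,f}/\inn{f,f}$ into $\cD(y)/\varphi(y^*y)$. Hence $1/\lambda_j(h)$ is the supremum of $\min_Y\varphi(y^*y)/\cD(y)$ over all $(j+1)$--dimensional spaces $Y$ of trigonometric polynomials. Each such space meets $\ker\varphi_0$ in dimension at least $j$, which proves the second inequality.

The first inequality follows because the states $\varphi$ are weak-$*$ dense in the state space. Indeed, $A_\theta$ acts faithfully on $\mathcal H_0$, so the states with a smooth positive invertible density are dense, and such a density has a smooth logarithm.
\end{proof}

\begin{lemma}\label{LK}
Let $0<s<t$ and $l\in\Z^2$. With suprema over all states $\omega'$ of $A_\theta$,
\[
\|K_t\|\le\sup_{\omega'}b_{\omega'}(t),\qquad
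\Bigl\|\int_s^tK_{t'}\,dt'\Bigr\|\le\sup_{\omega'}\int_s^tb_{\omega'}(t')\,dt'.
\]
Moreover $\inn{K_tW_l\xi,W_l\xi}\ge g_t(l)\,b_\omega(t)$.
\end{lemma}

\begin{proof}
The maps $\operatorname{Ad}W_m$ form a unitary representation of $\Z^2$ on the Hilbert--Schmidt operators. The Fourier series with coefficients $g_t(m)$ is a positive function, so $\Psi_t=\sum g_t(m)\operatorname{Ad}W_m$ is a positive operator on that Hilbert space. For a unit vector $\xi'$,
\[
\inn{K_t\xi',\xi'}=\bigl\langle\Psi_t(\pr\xi),\pr{\xi'}\bigr\rangle_{\rm HS},
\]
and for $\xi'=\xi$ this is $b_\omega(t)$. The Cauchy--Schwarz inequality for $\Psi_t$ and for $\int\Psi_{t'}dt'$ gives the two norm bounds.

Finally, $\inn{K_tW_l\xi,W_l\xi}=\sum_mg_t(l-m)|\omega(W_m)|^2$. Symmetrize in $m$ and use $g_t(l-m)+g_t(l+m)\ge2g_t(l)g_t(m)$.
\end{proof}

\subsection{The infimum of the $j$-th eigenvalue}

\begin{theorem}\label{TEigen}
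Let $\theta$ be irrational, and let $\Lambda_j$ and $B_j$ be as in \eqref{DefB}.

\textup{1.} For all $j\ge1$ we have $\Lambda_j(\theta)\asymp1/B_j(\theta)$. In particular, $\Lambda_j(\theta)>0$ if and only if $\theta$ is a Brjuno number.

\textup{2.} For Brjuno numbers, $(4\pi\Lambda_1(\theta))^{-1}=\Phi(\theta)+O(\dist(\theta,\Z)^{-2})$.
\end{theorem}

\begin{proof}
1. By Lemma~\ref{LMinmax} we have to show that $\mu_j\lesssim B_j\lesssim\mu_{j+1}$. If $q_n\le j<q_{n+1}$, then
\begin{equation}\label{Split}
jB_j=\log j+\log\frac{q_{n+1}}j+j\sum_{i>n}\ell_i\ \ge\ \log(j+1).
\end{equation}

\emph{Upper bound.} The sum of the $j$ largest eigenvalues is subadditive and monotone, and $\Tr K_t=\vartheta(t)$. So Lemma~\ref{LK} gives
\[
j\mu_j\le\int_1^\infty(\vartheta(t)-1)\,dt+\int_0^1\min\bigl(\vartheta(t),\,j\sup_\omega b_\omega(t)\bigr)\,dt.
\]
By \eqref{Theta} and \eqref{Crude}, the last integrand is $\lesssim t^{-1}\min(1,j/q_i)$ on $[q_{i+1}^{-2},q_i^{-2}]$. Hence $j\mu_j\lesssim1+jB_j\lesssim jB_j$.

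\emph{Lower bound.} We show that for every integer $J\ge1$ some $K(s)$ has at least $cJ$ eigenvalues which are $\ge cB_J$. If $B_J=\infty$, this means that they can be made arbitrarily large. The claim then follows with $J=\lceil(j+1)/c\rceil$, because $JB_J$ increases with $J$.

Let $C_0$ be a large constant. If $JB_J\le C_0$, take $\xi=1\in\mathcal H_0$. The eigenvalues of $K(s)$ are then $g_s(m)/\pi Q(m)$, and for small $s$ at least $J$ of them are $\gtrsim1/J$.

Now assume that $JB_J>C_0$. Write $q=q_n\le J<q'=q_{n+1}$, $r=r_n$ and $\eps=|\theta-r|\le1/(qq')$. We distinguish three cases, according to which term of \eqref{Split} for $JB_J$ is largest. That term is at least $JB_J/3\ge C_0/3$.

We will use the following remark. Let $K'\ge0$ be compact with exactly $\mathsf n$ eigenvalues above $a>0$, and let $\Gamma\ge0$ have trace one. Splitting $K'$ at $a$ gives
\begin{equation}\label{Count}
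\Tr(\Gamma K')\le a+\|\Gamma\|\min\bigl(\mathsf n\|K'\|,\ (\mathsf n\Tr K'^2)^{1/2}\bigr).
\end{equation}

\emph{Case (a): $\log J$ is largest.} Represent $A_\theta$ on $\C^q\otimes\cF$ by $w_m\otimes D_{\theta-r}(m)$. Put $\Gamma=q^{-1}1\otimes\gamma_{J/q}$, with $\gamma_\nu$ as in \eqref{Thermal}. Then $\|\Gamma\|\le2/J$. Since $Jq\eps=J\beta_n$ lies between $J/(2q')$ and $1$, formula \eqref{Thermal} gives
\begin{gather*}
\sum_m|\Tr\Gamma W_m|^2=\vartheta(Jq\eps)\lesssim q'/J,\\
\Tr(\Gamma W_m\Gamma W_m^*)\ge e^{-\pi}/J\quad\text{if }Q(m)\le Jq'.
\end{gather*}
Write $\Gamma=\sum_i\gamma^{(i)}\pr{e_i}$ in an orthonormal basis. Consider the random unit vector $\xi=\sum_i(\gamma^{(i)})^{1/2}z_ie_i$, where the $z_i$ are independent and uniform on the unit circle. Then $\EE\pr\xi=\Gamma$, and for every unitary $U$
\[
\EE|\inn{U\xi,\xi}|^2=|\Tr\Gamma U|^2+\sum_{i\ne i'}\gamma^{(i)}\gamma^{(i')}|\inn{Ue_i,e_{i'}}|^2\le|\Tr\Gamma U|^2+\|\Gamma\|.
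\]
Let $\cM=\{m\in\Z^2:q'\le Q(m)\le Jq'\}$ and put
\[
K'=\sum_{m\in\cM}\frac{\pr{W_m\xi}}{\pi Q(m)},\qquad S=\sum_{m\in\cM}\frac1{\pi Q(m)}=\log J+O(1).
\]
The estimates above give
\[
\EE\Tr(\Gamma K')\ge\frac{e^{-\pi}S}J,\qquad
\EE\Tr K'^2\le S^2\|\Gamma\|+\frac S{\pi q'}\sum_m|\Tr\Gamma W_m|^2\lesssim\frac{S^2}J.
\]
Take expectations in \eqref{Count} with $a=e^{-\pi}S/(2J)$. By the Cauchy--Schwarz inequality, $\EE\,\mathsf n\gtrsim J$, so $\mathsf n\gtrsim J$ for some $\xi$. Since $K(s)\ge e^{-\pi}K'$ for $s=1/(Jq')$, this case is settled.

\emph{Case (b): $\log(q'/J)$ is largest.} Put $M=\lceil(J/q)^{1/2}\rceil$ and $H=M\Z\times qM\Z$. The index $qM^2$ of $H$ lies in $[J,4J]$. The elements $W_m\in A_r$, $m\in H$, commute. Compose a character of the $C^*$--algebra they generate with the conditional expectation onto it. This gives a state $\psi$ of $A_r$ with $|\psi(W_m)|=1$ for $m\in H$ and $\psi(W_m)=0$ otherwise.

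Let $\eta$ be the GNS vector of $\psi$. The vectors $W_m\eta$ are proportional within each coset of $H$, and orthogonal for different cosets. Take $\xi=\eta\otimes\Omega$ as in Lemma~\ref{LTransfer}. The compression of $K(\eps)$ to the subspace of vectors $\eta'\otimes\Omega$ has one eigenvalue for each coset $m_0+H$, namely
\[
\sum_{0\ne m\in m_0+H}\frac{g_{2\eps}(m)}{\pi Q(m)}\gtrsim\frac1J\Bigl(\log\frac1{\eps q^2M^2}-C\Bigr)\gtrsim\frac1J\log\frac{q'}J.
\]
The first inequality compares the sum with an integral over $C(qM)^2\le Q\le1/\eps$. This is possible because $H$ has a fundamental domain of diameter $O(qM)$. The second uses $\eps q^2M^2\le4J/q'$. Compression does not increase eigenvalues, so this case is settled.

\emph{Case (c): $J\sum_{i>n}\ell_i$ is largest.} Put $S=\sum_{i=n+1}^L\ell_i$, with $L$ so large that $S$ is at least half of the full sum. If the full sum is infinite, take $S$ as large as desired. In either case $Sq'\ge C_0/6$.

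Put $t=\beta_n^2$ and $s=\beta_L^2$. Let $\xi$ represent a state $\omega$ with $E_\omega(s)=E(\theta,s)$, and put $K'=\int_s^tK_{t'}dt'$. By Corollary~\ref{CRec},
\[
\int_s^tb_\omega(t')\,dt'\ge E(\theta,s)-E(\theta,t)\ge S-C/q'\ge S/2.
\]
Lemma~\ref{LK} and \eqref{Crude}, applied on the intervals $[\beta_i^2,\beta_{i-1}^2]$, give $\|K'\|\lesssim S+1/q'\lesssim S$. They also show that $\Gamma=K_t/\vartheta(t)$ satisfies $\|\Gamma\|\lesssim t/\beta_n\le1/q'$. The last assertion of Lemma~\ref{LK} gives
\[
\Tr(\Gamma K')\ge\frac{\vartheta(2t)}{\vartheta(t)}\cdot\frac S2\ge\frac S4,
\]
because $t\vartheta(t)=\vartheta(1/t)$ is increasing. By \eqref{Count}, $K'$ has $\gtrsim q'>J$ eigenvalues above $S/8$. Finally $K(s)\ge K'-t$ and $t\le q'^{-2}\le S/16$. This proves Part 1.

\smallskip
2. Let $0<s\le1$. Lemma~\ref{LK} gives $\|K(s)\|\le E(\theta,s)+C$, and hence $\mu_1\le E(\theta)+C$.

Now let $\xi$ represent a state with $E_\omega(s)=E(\theta,s)$. For $l\in\{0,(1,0),(0,1)\}$ the function $(1-g_t(l))b_\omega(t)$ is bounded on $(0,1]$, since $b_\omega\le\vartheta$. So Lemma~\ref{LK} gives $\inn{K(s)W_l\xi,W_l\xi}\ge E(\theta,s)-O(1)$. Thus the positive operator $P=E(\theta,s)+C-K(s)$ satisfies $\inn{PW_l\xi,W_l\xi}=O(1)$.

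Put $\delta=\dist(\theta,\Z)$. We have $\|[W_{(1,0)},W_{(0,1)}]\xi\|=|1-e^{2\pi i\theta}|\ge4\delta$. Hence one of the two generators $W_l$ satisfies $\dist(W_l\xi,\C\xi)\ge\delta$. Every unit vector $a\xi+a'W_l\xi$ then has $|a|,|a'|\le1/\delta$. So the quadratic form of $P$ is $O(\delta^{-2})$ on the unit sphere of a two-dimensional space. Letting $s\to0$, we get $\mu_2\ge E(\theta)-O(\delta^{-2})$. Lemma~\ref{LMinmax} and Theorem~\ref{TMain} complete the proof.
\end{proof}

\section{The determinant and divided differences}

Let $h=h^*\in A_\theta^\infty$. Left and right multiplication by $h$ are commuting selfadjoint operators on $\mathcal H_0$. Let $\nu_h$ be the sum of their joint spectral measures at the vectors $\partial_1h$ and $\partial_2h$. It is a positive measure on $(\spec h)^2$.

For smooth $f$, the element $\partial_if(h)$ is obtained by inserting these two multiplications into the divided difference $[a,b]f=(f(a)-f(b))/(a-b)$ and applying the result to $\partial_ih$. This is the Daletskii--Krein formula, the linear term of the Taylor expansion in \cite[Sec.~3.4]{Les17}. Together with \eqref{Polyakov} it gives
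\begin{equation}\label{DD}
\cD(f(h))=\int\bigl|[a,b]f\bigr|^2d\nu_h(a,b),\qquad F(h)=\frac1{4\pi}\int\kappa(a-b)\,d\nu_h(a,b).
\end{equation}
Note that $v^2\kappa(v)\asymp\min(v^2,|v|)$. In particular $\kappa$ decays at infinity, so the Polyakov formula does not directly bound $\cD(h)$.

\begin{theorem}\label{TDet}
For irrational $\theta$,
\[
\inf_{h\notin\R}\frac{F(h)}{\min\bigl(\osc h,(\osc h)^2\bigr)}\asymp\frac1{\Phi(\theta)}.
\]
If $\theta$ is not a Brjuno number, there are dilatons $h_i$ with $F(h_i)\to0$ and $\osc h_i\to\infty$.
\end{theorem}

\begin{proof}
Both $E$ and $\Phi$ are bounded below by positive constants. For $E$ use a state with $|\omega(W_{(1,0)})|=1$, and for $\Phi$ use $\alpha_0\alpha_1\le\frac12$. So $E\asymp\Phi$ by Theorem~\ref{TMain}, and \eqref{Sobolev} gives
\begin{equation}\label{Osc}
\cD(x)\gtrsim(\osc x)^2/\Phi(\theta),\qquad x=x^*.
\end{equation}
If $\osc h\le1$, then $F(h)\gtrsim\cD(h)$, and the lower bound follows.

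Let $\osc h\ge1$. Fix a smooth nondecreasing function $f$ with $f=0$ on $(-\infty,0]$ and $f=1$ on $[1,\infty)$. For integers $0\le l<\lfloor\osc h\rfloor$ put $f_l(a)=f(a-\min\spec h-l)$. Then $\osc f_l(h)=1$. The derivatives $f_l'$ are nonzero on disjoint sets, so
\[
\sum_l|f_l(a)-f_l(b)|\lesssim|a-b|,\qquad |f_l(a)-f_l(b)|\lesssim\min(1,|a-b|).
\]
Hence $\sum_l|[a,b]f_l|^2\lesssim\kappa(a-b)$. By \eqref{DD} and \eqref{Osc},
\[
F(h)\gtrsim\sum_l\cD(f_l(h))\gtrsim\lfloor\osc h\rfloor/\Phi(\theta).
\]

Conversely, we always have $F(h)\lesssim\cD(h)$, and $\|h\|\le\osc h$ if $\varphi_0(h)=0$. A nearly extremal element of trace zero for \eqref{Sobolev}, scaled to oscillation $1$, gives the upper bound. If $E(\theta)=\infty$, the ratio $\cD(h)/(\osc h)^2$ can be made arbitrarily small, and rescaling gives the last assertion.
\end{proof}

By the min--max principle, $|\log(\varphi(1)\lambda_j(h)/\lambda_j(0))|\le\osc h$ for all $j\ge1$. So for a Brjuno number, the volume and the determinant determine the whole spectrum up to a factor that is independent of $j$.

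\section{Examples}

\subsection{Diophantine numbers}
Suppose that $q_{n+1}\le Cq_n^\varsigma$ for some $C$ and $\varsigma$, as is the case for almost every $\theta$. Then \eqref{Split} and Theorem~\ref{TEigen} give
\[
\Lambda_j(\theta)\asymp\frac j{\log(j+1)},
\]
where the constants now depend on $\theta$ as well. By \eqref{Split}, no $\theta$ does better. So the order $j$ of Weyl's law never holds as a lower bound uniformly over a conformal class.

\subsection{Liouville numbers}
If $\log q_{n+1}\sim q_n/n^2$, then $\theta$ is a Liouville number, yet all metrics of unit volume in a conformal class have a common spectral gap. If $\log q_{n+1}\sim q_n/n$, then every $\Lambda_j(\theta)$ vanishes, although $\ell_n\to0$. In that case the degeneration accumulates over unboundedly many rational approximations.

\subsection{The commutative limit}
For $r=0$, every pure state has $|\psi(W_m)|=1$ for all $m$. Kronecker's limit formula then gives
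\[
\Upsilon(0)=R(0)=\gamma-\log\bigl(4\pi\tau_2|\eta(\tau)|^4\bigr),
\]
with Euler's constant $\gamma$ and Dedekind's function $\eta$. Along $\theta=[0;a,1,1,\dots]$ with $a\to\infty$, we therefore have $E(\theta)=\log(1/\theta)+\Upsilon(0)+o(1)$. This is the Green energy of a point of the ordinary torus, smeared out over an area of order $\theta$.

\appendix

\section{Continued fractions}\label{AppCF}

\subsection{}
Put $p_{-1}=1$, $q_{-1}=0$, $q_0=1$ and $\eps_n=|\theta-r_n|$. We use the standard identities
\[
\beta_n=q_n\eps_n=\frac1{q_{n+1}+q_n\alpha_{n+1}},\qquad q_n\beta_{n-1}+q_{n-1}\beta_n=1.
\]
Together with $q_{n+2}\ge2q_n$ they give
\begin{gather}
\frac1{2q_{n+1}}\le\beta_n\le\frac1{q_{n+1}},\qquad
\sum_{i\ge n}\frac1{q_i}\lesssim\frac1{q_n},\qquad\sum_{i\le n}q_i\lesssim q_n,\label{CF1}\\
\frac1{q_n}\log\frac1{q_n^2\eps_n}=\ell_n+O(1/q_{n+1}).\label{CF2}
\end{gather}

\subsection{The two sides of a rational number}\label{ssSides}
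A rational number $r=p/q$ has two finite expansions $[a_0;a_1,\dots,a_n]$. For each of them, the numbers $[a_0;a_1,\dots,a_n+\alpha]$ with $0\le\alpha\le1$ fill the interval between $r$ and $(p+p_{n-1})/(q+q_{n-1})$. The irrational numbers in this interval have $r$ as their $n$-th convergent.

The two intervals lie on opposite sides of $r$, and the two values of $q_{n-1}$ add up to $q$. Each interval has length at least $1/(2q^2)$. It contains all Farey neighbours of $r$ on its side whose denominator exceeds $q$.

For rational $r$, let $\Phi_{\rm tr}(r)$ be the sum of the first $n$ terms of \eqref{Brjuno}, as in \cite{BuCh06}. Both expansions give the same value, because the longer one only adds a term with $\alpha_{n-1}=1$.

\subsection{The Brjuno function near a rational number}

\begin{lemma}\label{LPhi}
For irrational $\theta$ and $n\ge0$,
\[
\Phi(\theta)=\Phi_{\rm tr}(r_n)+\sum_{i\ge n}\ell_i-q_{n-1}\eps_n\log\frac1{q_n^2\eps_n}+O(1/q_{n+1}),
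\]
where both sides may be infinite.
\end{lemma}

\begin{proof}
We have $\beta_{i-1}=1/q_i-q_{i-1}\eps_i$ and $1/\alpha_i=(1-q_{i-1}\beta_i)/(q_i^2\eps_i)$, where $q_{i-1}\beta_i\le\frac12$. By \eqref{CF2},
\[
\beta_{i-1}\log\frac1{\alpha_i}=\ell_i-q_{i-1}\eps_i\log\frac1{q_i^2\eps_i}+O(1/q_{i+1}).
\]
The middle term is $O(1/q_i)$, so for $i>n$ it can be absorbed into the error. This accounts for the terms with $i\ge n$.

For $i<n$, regard $\beta_i=|q_ix-p_i|$ as a function of $x$ on the segment between $r_n$ and $\theta$. The bounds for $\beta_i$ in \eqref{CF1} hold on this segment. The derivative of $\beta_{i-1}\log(\beta_{i-1}/\beta_i)$ is therefore bounded in modulus by
\[
q_{i-1}\Bigl(1+\log\frac{\beta_{i-1}}{\beta_i}\Bigr)+q_i\frac{\beta_{i-1}}{\beta_i}\le4q_{i+1}.
\]
So the first $n$ terms add up to $\Phi_{\rm tr}(r_n)+O(q_n\eps_n)$.
\end{proof}

\section{Weyl operators and Gaussians}\label{AppWeyl}

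\subsection{}
Let $\cF$ be the Fock space of one oscillator, with vacuum $\Omega$, annihilation operator $\mathsf a$ and number operator $N=\mathsf a^*\mathsf a$. The Weyl operators $D(z)=\exp(z\mathsf a^*-\bar z\mathsf a)$ satisfy $D(z)D(z')=e^{i\operatorname{Im}(z\bar z')}D(z+z')$.

For $\sigma>0$ put $z_\sigma(y)=(\pi\sigma/\tau_2)^{1/2}(y_1+\bar\tau y_2)$, and put $z_{-\sigma}=\overline{z_\sigma}$. For either sign,
\[
|z_\sigma(y)|^2=\pi|\sigma|Q(y),\qquad\operatorname{Im}\bigl(z_\sigma(y)\overline{z_\sigma(y')}\bigr)=\pi\sigma\,y\wedge y'.
\]
So the operators $D_\sigma(y)=D(z_\sigma(y))$, restricted to $y\in\Z^2$, represent $A_\sigma$. Moreover
\begin{gather}
|\inn{D_\sigma(y)\Omega,\Omega}|^2=g_{|\sigma|}(y),\label{Vac}\\
D_\sigma(x/\sigma)D_\sigma(y)D_\sigma(x/\sigma)^*=e^{2\pi ix\wedge y}D_\sigma(y).\label{Cov}
\end{gather}

\subsection{Gaussian operators}
The exponential vectors $e_\alpha=e^{\alpha\mathsf a^*}\Omega$ are total in $\cF$ and satisfy
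\[
\inn{e_\alpha,e_\beta}=e^{\alpha\bar\beta},\qquad D(z)e_\alpha=e^{-|z|^2/2-\bar z\alpha}e_{\alpha+z},\qquad\rho^Ne_\alpha=e_{\rho\alpha}.
\]
Taking matrix elements between them and evaluating a Gaussian integral, we find for $|\sigma|=2\eps$
\begin{equation}\label{Mehler}
\int_{\R^2}g_t(y)D_\sigma(y)\,dy=\frac1{t+\eps}\Bigl(\frac{t-\eps}{t+\eps}\Bigr)^N.
\end{equation}

Let $0\le\rho<1$, $\nu=(1+\rho)/(1-\rho)$ and $w=\sqrt\rho\,z/(1+\rho)$. Applying both sides to $e_\alpha$ shows that
\[
\rho^{N/2}D(z)\rho^{N/2}=e^{-|z|^2/(2\nu)}D(w)\rho^ND(w).
\]
In particular,
\begin{equation}\label{GaussNorm}
\|\rho^{N/2}D(z)\rho^{N/2}\|=e^{-|z|^2/(2\nu)}.
\end{equation}
The operator $\gamma_\nu=(1-\rho)\rho^N$ has trace one and norm $2/(\nu+1)$, and
\begin{equation}\label{Thermal}
\Tr\bigl(\gamma_\nu D(z)\bigr)=e^{-\nu|z|^2/2},\qquad
\Tr\bigl(\gamma_\nu D(z)\gamma_\nu D(z)^*\bigr)=\nu^{-1}e^{-|z|^2/\nu}.
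\end{equation}
The first formula follows from $\Tr X=\pi^{-1}\int\inn{Xe_\alpha,e_\alpha}e^{-|\alpha|^2}d^2\alpha$. The second follows by taking Hilbert--Schmidt norms in the identity preceding \eqref{GaussNorm}.

\end{document}
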